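# A short proof of the Chinyere–Howie theorem on one-relator products induced by generalised triangle groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chinyere and Howie proved that, under either of two hypotheses, clique-pictures over a one-relator product induced by a generalised triangle group satisfy $C(6)$. They deduced a Freiheitssatz and several further results. We replace their case analysis by two short extremal arguments, which work under weaker hypotheses. The Freiheitssatz, Weinbaum's theorem and the Mayer–Vietoris property then follow from a single induction.

## 1. Introduction

Let $\Gamma=G_1*G_2$. A *letter* is a nontrivial element of $G_1$ or $G_2$. Let $a,b$ be letters and $U=u_1\cdots u_{m-1}$ a word such that $aUbU^{-1}$ is cyclically reduced. Put
$$A=\langle a\rangle,\quad B=\langle b\rangle,\quad x=a,\quad y=UbU^{-1},\quad L=\langle x\rangle*\langle y\rangle\le\Gamma .$$
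Let $R=x^{\alpha_1}y^{\beta_1}\cdots x^{\alpha_k}y^{\beta_k}$, with $k\ge1$ and all syllables nontrivial, and let $n\ge2$. Write $N$ and $K$ for the normal closures of $R^n$ in $L$ and in $\Gamma$. The one-relator product $G=\Gamma/K$ is said to be *induced* by the generalised triangle group $H=L/N$. It is the pushout of $\Gamma\leftarrow L\to H$. The pair $(a,b)$ is *admissible* if $A\cap B=1$ or $\langle a,b\rangle$ is cyclic.

We keep the two conventions of [CH] on the description $(a,b,U)$.

* **(C1)** The description is *maximal*: $L$ is not contained in the corresponding subgroup for a description with shorter $U$ [CH, §3].
* **(C2)** If $k=1$ and $n=2$, then $R=aUbU^{-1}$ [CH, §7]. We need this only when $(a,b)$ is not admissible.

Both can be arranged by taking $U$ as short as possible and then, if $k=1$, renaming $a^{\alpha_1},b^{\beta_1}$ as $a,b$. Section 6 shows that neither can be dropped.

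**Theorem.** *Suppose that one of the following holds.*

* **(A′)** *The pair $(a,b)$ is admissible and $kn\ge3$.*
* **(B′)** *No letter of $U$ has order $2$.*

*Then:*

1. *No label can be cut into fewer than six pieces, in the sense of §2. In particular, minimal clique-pictures over $G$ satisfy $C(6)$.*
2. *The maps $G_1\to G$, $G_2\to G$ and $H\to G$ are injective.*
3. *No nonempty proper cyclic subword of $R^n$ is trivial in $G$. In particular, $R$ has order $n$.*
4. *The pushout is geometrically Mayer–Vietoris: the double mapping cylinder of $K(\Gamma,1)\leftarrow K(L,1)\to K(H,1)$ is aspherical. Hence there are Mayer–Vietoris sequences in homology and cohomology for every $\mathbb ZG$-module.*
5. *If $a,b$ have finite order and $G_1,G_2,H$ have soluble word problem, then so does $G$.*

**Previous results.** The Freiheitssatz holds for arbitrary one-relator products when $n\ge4$ [H], and when $n=3$ and $R$ has no letter of order 2 [DH]; see also [C]. For induced products, Howie and Shwartz [HS] treated admissible pairs with $n\ge3$.

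Chinyere and Howie [CH] reached $n=2$ under their Hypothesis A (an admissible pair and $k\ge2$) or Hypothesis B (no letter of $R$ has order 2). These imply (A′) and (B′) respectively. Thus part 1 contains their Theorems A and B, and parts 2–4 contain their Theorems 1.1, 1.3 and 1.4. Their Theorem 1.2 states part 5 without assuming finite orders. That statement is false (Example 3), and we claim no solution of the word problem when $a$ or $b$ has infinite order.

If $a$ and $b$ lie in different factors, part 2 also follows from the recently announced proof of Howie's conjecture on nonsingular equations [O], by solving one equation over $G_1*_AH*_BG_2$. We do not use that result.

**What is new.** The proof of $C(6)$ in [CH] uses the spelling theorem of [HK], the Fine–Wilf theorem and an extension of it to "virtual periods", and a long analysis of configurations of five zones. We use none of these. Proposition 4 looks only at the greatest and least rotations of a cyclic word. Proposition 5 looks only at a longest piece centred at a power of $a$ or $b$. The hypotheses are also weaker: (A′) includes the setting of [HS], and (B′) allows the powers of $a$ and $b$ in $R$ to be involutions.

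The proofs of parts 1–4 are self-contained apart from basic geometry and topology. Part 5 also uses the classical area theorem.

## 2. Labels and pieces

Let $p,q$ be the orders of $a,b$. We need only the following weak spelling lemma, which goes back to [EHRT]. The matrices are those of [BMS].

**Lemma 1.** *Every nontrivial element of $N$ is conjugate in $L$ to a word $x^{\gamma_1}y^{\delta_1}\cdots x^{\gamma_d}y^{\delta_d}$ with nontrivial syllables and $d\ge k(n-1)+1$.*

*Proof.* Put $\lambda=\exp(\pi i/p)$ and $\kappa=\exp(\pi i/q)$, using $2$ instead when the order is infinite. Map $L$ to $SL_2(\mathbb C[\zeta])/\{\pm I\}$ by
$$x\mapsto\begin{pmatrix}\lambda&\zeta\\0&\lambda^{-1}\end{pmatrix},\qquad y\mapsto\begin{pmatrix}\kappa&0\\1&\kappa^{-1}\end{pmatrix}.$$
By induction on $d\ge1$, a word as in the statement has nonzero entries, of degree exactly $d$ in the top row and $d-1$ in the bottom row. So the trace $\tau$ of $R$ has degree $k$.

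By Cayley–Hamilton, the matrix of $R^n$ is $fR$ plus a scalar matrix, where $f$ is a polynomial of degree $n-1$ in $\tau$. Hence every element of $N$ is scalar modulo $f$. A nontrivial power of $x$ or $y$ is not, since its diagonal entries are distinct constants. For any other cyclically reduced element of $N$, the polynomial $f$ divides the lower left entry, so $d-1\ge k(n-1)$. ∎

Extend the notation $u_t$ to all integers $t$ not divisible by $m$ by the rules
$$u_{-t}=u_t^{-1},\qquad u_{t+2m}=u_t. \tag{1}$$
Put $Z_t=\{u_t\}$ for these $t$. Put $Z_t=A\setminus\{1\}$ at even multiples of $m$, and $Z_t=B\setminus\{1\}$ at odd multiples.

Take an element of $N$ in the form of Lemma 1, write it out in letters, and repeat it periodically. The result is a *label*: a $2md$-periodic sequence $z=(z_t)_{t\in\mathbb Z}$ with $z_t\in Z_t$.

A *shift* is an even integer $\mu$ with $0<\mu<2m$. For integers $i<j$, the open interval $(i,j)$ is a *piece* of $z$, with shift $\mu$, if
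$$z_t\in Z_{t+\mu}\quad\text{for all integers } t\in(i,j).$$
A *cutting* of $z$ is a nonempty $2md$-periodic set of integers such that the intervals between consecutive points are pieces. Its *size* is the number of points in one period. An interval that is not a piece contains a point of every cutting.

Part 1 of the Theorem says that every cutting has size at least six. This gives $C(6)$ as formulated in [CH]. Indeed, the zones at an interior clique cut its label into pieces, because a zone matching positions that are congruent modulo $2m$ would allow an amalgamation.

The next two lemmas are our only uses of (C2) and (C1).

**Lemma 2.** *If $d=2$ and $z_t\in A\cap B$ for some multiple $t$ of $m$, then $\langle a,b\rangle$ is cyclic.*

*Proof.* Suppose not. Then $(a,b)$ is not admissible and neither of $A,B$ contains the other, so $p,q\ge3$. By Lemma 1 and (C2), $R^n=(xy)^2$. By symmetry it suffices to show that a relation $x^\gamma y^\delta x^{\gamma'}y^{\delta'}=1$ in $H$, with nontrivial syllables, forces $x^\gamma=x^{\pm1}$. For then $z_t$ generates $A$ or $B$, a contradiction.

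We may assume $p,q$ finite, replacing an infinite order by a sufficiently large finite one. Then $H$ acts on the regular spherical, Euclidean or hyperbolic tiling by $p$-gons with $q$ at each vertex. Here $x$ rotates a tile $D$ by one step, and $y$ rotates by one step about a vertex $v$ of $D$. The tile $x^\gamma y^\delta D=y^{-\delta'}D$ differs from $D$ and shares with it the two vertices $v$ and $x^\gamma v$. These vertices are therefore adjacent. ∎

**Lemma 3.** *There is no divisor $e<m$ of $m$ with both of the following properties:*

* *$u_{t+2e}=u_t$ whenever $e\nmid t$;*
* *there are cyclic subgroups $A',B'$ of the factors such that $Z_t\subseteq A'$ at even multiples of $e$, and $Z_t\subseteq B'$ at odd multiples.*

*Proof.* Suppose there is, and put $V=u_1\cdots u_{e-1}$. By (1), the words between consecutive multiples of $e$ are alternately $V$ and $V^{-1}$. Reading positions $1,\dots,2m-1$ gives $y\in\langle A',VB'V^{-1}\rangle$. Also $x\in A'$. This contradicts (C1). ∎

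## 3. The condition C(6)

If $m=1$ there are no shifts, and so no cuttings. In this section we assume $m\ge2$.

The first argument adapts Weinbaum's theorem that a primitive cyclic word splits into two uniquely positioned subwords [W]; see also [DH, DHN]. The additional point is to allow for the varying powers of $a$ and $b$.

**Proposition 4.** *If $(a,b)$ is admissible, every cutting has size at least $2d$.*

*Proof.* Partition the letters into *colours*. If $A\cap B=1$, take $A\setminus\{1\}$ and $B\setminus\{1\}$ as colours. Otherwise take $\langle a,b\rangle\setminus\{1\}$ as one colour. Every other letter has its own colour. Each colour lies in a cyclic group, and each $Z_t$ lies in one colour.

For $e\mid m$, define a $2m$-periodic sequence
$$\chi_e(t)=\begin{cases}\text{the colour of }Z_t&\text{if }e\mid t,\\ u_t&\text{otherwise.}\end{cases}$$
By Lemma 3, $\chi_e$ does not have period $2e$ unless $e=m$. Start with $e_0=1$, and let $2e_{j+1}$ be the least positive multiple of $2e_j$ that is a period of $\chi_{e_j}$. This gives a chain of divisors $1=e_0<e_1<\dots<e_J=m$.

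Let $\rho(t)$ be the concatenation, for $j=0,\dots,J-1$, of the blocks
$$\chi_{e_j}(t)\,\chi_{e_j}(t+1)\cdots\chi_{e_j}(t+2m-1).$$
Order these words lexicographically, using any total order on the symbols.

Given a shift $\mu$, choose $j$ with $2e_j\mid\mu$ and $2e_{j+1}\nmid\mu$. Then $\mu$ is a period of $\chi_{e_i}$ for $i<j$, but not of $\chi_{e_j}$. So for every $t$, the words $\rho(t)$ and $\rho(t+\mu)$ are distinct and first differ in block $j$.

If $t$ lies in a piece with shift $\mu$, then $\chi_{e_j}(t)=\chi_{e_j}(t+\mu)$, because $e_j\mid\mu$. Passing from $t$ to $t+1$ moves this common first symbol to the end of block $j$. Hence, for such $t$,
$$\rho(t)>\rho(t+\mu)\iff\rho(t+1)>\rho(t+1+\mu). \tag{2}$$

Choose $t_+<t_-<t_++2m$ with $\rho(t_+)$ greatest and $\rho(t_-)$ least. If a piece contained all the integers of $[t_+,t_-)$, then (2) would carry $\rho(t_+)>\rho(t_++\mu)$ to $\rho(t_-)>\rho(t_-+\mu)$, which is impossible. Likewise no piece contains all the integers of $[t_-,t_++2m)$. Every cutting therefore meets these two intervals and all their translates by multiples of $2m$. ∎

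**Proposition 5.** *If no letter of $U$ has order $2$, every cutting has size at least $2d$, and at least $6$ when $d=2$.*

*Proof.* We start with a familiar observation (compare [CH, Lemma 7.1]):
$$\text{a piece with shift $\mu$ contains no integer } t\equiv-\mu/2\pmod m. \tag{3}$$
Indeed, such a $t$ has $m\nmid t$ and $t+\mu\equiv-t\pmod{2m}$, so $u_t=u_t^{-1}$. Thus no interval $(jm,(j+1)m)$ is a piece, which proves the first claim.

Now let $d=2$. Let $r$ be the largest integer such that $(t-r,t+r)$ is a piece for some multiple $t$ of $m$, with $r=0$ if there is none. By (3), $2r\le m$.

Translating the indices by $m$ replaces $(a,b,U)$ by $(b,a,U^{-1})$. Replacing $z_t$ by $z_{-t}^{-1}$ changes each shift $\mu$ to $2m-\mu$. Neither operation affects Lemmas 2 and 3. So if $r>0$, we may assume that $(-r,r)$ is a piece with a shift $\sigma\le m$. Then $\sigma\ge2r$ by (3), and
$$z_0\in Z_\sigma,\qquad u_{\sigma-t}=u_t^{-1}\quad(0<t<r). \tag{4}$$

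*It suffices to show that $(0,m-r)$ is not a piece.* For then neither is its mirror image $(m+r,2m)$. Nor is $(m-r-1,m+r+1)$, by the choice of $r$. No two of these three intervals share an integer. Together with their translates by $2m$, they force six points in every cutting.

Suppose that $(0,m-r)$ is a piece, with shift $2c$. It omits $m-c$ by (3), so $1\le c\le r$. Moreover,
$$u_t=u_{t+2c}\qquad(0<t<m-r,\ \ t+2c\ne m). \tag{5}$$
Choose $t\equiv\sigma/2\pmod c$ with $r-c\le t<r$. Then $\sigma-t\equiv t\pmod{2c}$ and $\sigma-t-2c<m-r$. If $t>0$, then (5) and (4) give
$$u_t=u_{t+2c}=\dots=u_{\sigma-t}=u_t^{-1},$$
a contradiction. So $t=0$, which means that $c=r$ and $2r\mid\sigma$. We show that $e=\gcd(m,r)$ then contradicts Lemma 3.

By (5) there is a $2r$-periodic sequence $v$ with $v_t=u_t$ for $0<t<m+r$, $t\ne m$. If $m>2r$, then $v_m=u_{m-2r}\in B$, since $m-2r$ lies in our piece. If $m=2r$, the value $v_m$ is unconstrained and we set $v_m=b$.

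By (4) and (1), $v_{-t}=v_t^{-1}$ and $v_{m+t}=v_{m-t}^{-1}$ for $0<t<r$. So each of the reflections $t\mapsto-t$ and $t\mapsto2m-t$ of $\mathbb Z/2r$ inverts $v$ away from its fixed points, which are multiples of $e$. Their composite is translation by $2m$, and some iterate of it is translation by $2e$. Therefore
$$v_{t+2e}=v_t\ \text{ if } e\nmid t,\qquad v_{t+2e}=v_t^{\pm1}\ \text{ if } e\mid t.$$
The same two reflections determine $u$ from its values on $(0,m)$. Hence $u_t=v_t^{\pm1}$ wherever $u_t$ is defined, with sign $+$ when $e\nmid t$. It remains to find $A'$ and $B'$. By (4), either $\sigma=m$ and $z_0\in B$, or $z_0=u_\sigma=v_0$.

* If $m/e$ is odd, then $2r\nmid m$, so $\sigma\ne m$. Thus $v_0=z_0\in A$ and $v_e=v_m^{\pm1}\in B$. Take $A'=A$ and $B'=B$.
* If $m/e$ is even, then $v_0=v_m^{\pm1}\in B$, so $z_0\in B$ in either case. By Lemma 2 we may take $A'=\langle a,b\rangle$ and $B'=\langle v_e\rangle$. ∎

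**Proof of part 1.** Lemma 1 gives $d\ge2$, and $d\ge3$ when $kn\ge3$. Apply Proposition 4 under (A′) and Proposition 5 under (B′). ∎

Both proofs also show that a piece has length at most $4m$.

## 4. One induction

The rest is small cancellation theory. The merging of factors below corresponds to the amalgamation of cliques in [HS], and to the usual reduction in graphical small cancellation [G].

### The tree

Let $T$ be the Bass–Serre tree of $\Gamma$, in which the edge $g\in\Gamma$ joins $gG_1$ to $gG_2$. A reduced edge path $g_0,g_1,\dots$ spells the letters $g_{i-1}^{-1}g_i$ at its interior vertices.

Let $I$ be the path with edges $1,u_1,u_1u_2,\dots,U$. Its initial vertex is fixed by $x$ and its terminal vertex by $y$. Subdivide each edge of the Bass–Serre tree of $L$ into $m$ edges. This tree maps equivariantly onto $Y=LI\subseteq T$. The map is locally injective because $\Gamma$ acts freely on edges, so it is an embedding.

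Number the vertices of a reduced path in $Y$ consecutively, so that vertex $t$ is an $L$-translate of the vertex at distance $\operatorname{dist}(t,2m\mathbb Z)$ along $I$. The letter at $t$ then lies in $Z_t$. By Lemma 1, each nontrivial element of $N$ translates by $2md$ along an axis in $Y$, and this axis spells a label.

Paths in $gY$ are numbered by translation by $g$. The following fact links the tree to §3.

> **(P)** If $gL\ne g'L$, the two numberings of a nontrivial reduced path in $gY\cap g'Y$ differ by a shift, modulo $2m$.

The difference is even because parity records the type of a vertex. If it were divisible by $2m$, some edge would equal both $gl\varepsilon$ and $g'l'\varepsilon$, with $l,l'\in L$ and $\varepsilon$ an edge of $I$. This would give $gL=g'L$.

### Pictures

A *factorisation* of $w\in K$ is an expression $w=\prod_{i=1}^s g_i\nu_ig_i^{-1}$ with $g_i\in\Gamma$ and $\nu_i\in N$. Its *class* is
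$$\sum_i g_i\otimes[\nu_i]\in\mathbb ZG\otimes_{\mathbb ZH}N^{\rm ab}.$$
Trivial factors can be deleted, and adjacent factors with $g_iL=g_{i+1}L$ can be merged, without changing the class.

Fix a factorisation with $s\ge1$ and all $\nu_i\neq1$, and a vertex $v\in T$. Let $\Sigma$ be a disc with $s$ holes, with a base point $*$ on its outer boundary. A *spray* is a system of simple paths from $*$, one to each hole, disjoint except at $*$. It determines an ordered basis of $\pi_1\Sigma$ whose product is the outer boundary loop. Fix a spray, and let $\varphi:\pi_1\Sigma\to K$ send the $i$th basis element to $g_i\nu_ig_i^{-1}$.

Since $T$ is contractible, there is a $\varphi$-equivariant map $\Phi:\widetilde\Sigma\to T$ from the universal cover with these boundary values:

* each lift of the boundary of a hole maps homeomorphically onto the corresponding axis;
* the based lift of the outer loop runs along the geodesic $[v,wv]$.

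Make $\Phi$ transverse to the midpoints of edges. Their preimages descend to finitely many disjoint *arcs* in $\Sigma$, together with closed curves, which we ignore.

The based lift of the $i$th path of the spray ends on a lifted hole. *Tag* that lifted hole with the coset $g_iL$, and extend the tags equivariantly. A lift tagged $gL$ maps into $gY$. If $[v,wv]\subseteq Y$, also tag the based lift of the outer loop with $L$, and extend equivariantly. An arc is *level* if the two ends of a lift carry the same tag.

Any other spray gives another factorisation of $w$ with $s$ factors. It has the same class, since the terms are only reordered and the $g_i$ multiplied on the left by elements of $K$.

Regard the boundary components of $\Sigma$ as the vertices, and the arcs as the edges, of a graph on the sphere.

**Lemma 6.** *Suppose that no arc with both ends on holes is level. Then this graph is connected. If also $[v,wv]\subseteq Y$, some arc from a hole to the outer boundary is level.*

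*Proof.* If the graph is connected, call it $\Delta$. Otherwise let $\Delta$ be a component that avoids the outer boundary and is innermost as seen from $*$. Call a face of $\Delta$ *ordinary* unless it is the one containing $*$.

Ordinary faces are discs in $\Sigma$, so they lift to $\widetilde\Sigma$. None is a monogon, because $\Phi$ is constant on arcs and the boundary paths are reduced. Collapse the ordinary bigons, so that each family of parallel arcs becomes one edge, called a *zone*. The two ends of a lifted zone map to the same path in $T$.

If either conclusion fails, then (P) shows that the zones at each hole of $\Delta$ cut its label into pieces. By part 1, every hole then has degree at least six. The numbers of vertices, edges and faces satisfy $2E\ge6(V-1)$ and $2E>3(F-1)$. Hence $V-E+F<2$, a contradiction. ∎

**Proposition 7.** *If $w\in K$ and $wY\cap Y\ne\emptyset$, then $w\in N$, and every factorisation of $w$ has class $1\otimes[w]$.*

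*Proof.* Induct on the number $s$ of factors. The case $s=0$ is trivial, and we may assume all $\nu_i\ne1$. Form the picture using a vertex $v$ with $v,wv\in Y$. By Lemma 6, some arc with an end on a hole is level.

*(i) The arc joins two different holes.* Choose a spray whose first two paths run side by side to the middle of the arc and then follow its two halves. In the resulting factorisation $g_1L=g_2L$. Merge these factors and apply induction.

*(ii) The arc joins a hole to itself.* It cuts off from the outer boundary a region containing $j<s$ holes. We have $j\ge1$, since $\Phi$ is injective on each lifted hole. Choose a spray whose first path runs to the middle of the arc and along it to the hole, and whose next $j$ paths run beside the first and then cross the arc into the region.

The loop around the region carries the lifted hole at one end of the lifted arc to the lifted hole at the other end. Both are tagged $g_1L$. So the product $w'$ of these $j$ factors satisfies $g_1^{-1}w'g_1\in L$. By induction this element lies in $N$, and the $j$ factors have total class $g_1\otimes[g_1^{-1}w'g_1]$. Merge them with the first factor and apply induction again.

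*(iii) The arc joins a hole to the outer boundary.* Choose a spray whose first path follows the outer boundary and then the arc. Then $g_1\in L$, so the first factor is an element $\nu\in N$. Apply induction to $\nu^{-1}w$, which has $s-1$ factors and also carries $v$ into $Y$. ∎

## 5. Proof of parts 2–5

**Part 2.** An element of $K\cap L$ preserves $Y$, so it lies in $N$ by Proposition 7. An element of $K\cap G_i$ fixes a vertex of $Y$, so it also lies in $N$. It is then trivial, because nontrivial elements of $N$ fix no vertex. ∎

**Part 3.** Let $W_1W_2$ be a cyclic permutation of $R^n$ with both words nonempty. If one is trivial in $G$, so is the other. Write $W_i=g^{-1}g'$, where $g,g'$ are edges of the axis of $R$. Then $g'g^{-1}$ is a nontrivial element of $K$ carrying $g$ to $g'$, so it lies in $N$. By Lemma 1,
$$\ell(W_i)\ge2m\bigl(k(n-1)+1\bigr)>mkn=\tfrac12\ell(R^n).$$
This cannot hold for both $i$. ∎

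**Part 4.** Let $\widetilde X$ be the universal cover of the double mapping cylinder. By part 2, it is homotopy equivalent to a $K(K,1)$ with one copy of $K(N,1)$ coned off for each coset in $G/H$. The groups $K$ and $N$ act freely on $T$, so they are free. Hence $H_i(\widetilde X)=0$ for $i\ge3$, and
$$H_2(\widetilde X)=\ker\bigl(\mathbb ZG\otimes_{\mathbb ZH}N^{\rm ab}\to K^{\rm ab}\bigr).$$
By Proposition 7, every factorisation of $1$ has class zero. So the class of a factorisation depends only on its product, and it defines a left inverse to the displayed map. Thus $\widetilde X$ is acyclic and simply connected, hence contractible. ∎

**Part 5.** We use this weak form of the area theorem [LS, V.6]: a finite connected plane graph whose bounded faces have at least three sides, and whose interior vertices have degree at least six, has at most $\bigl(\sum_v(6-\deg v)\bigr)^2$ vertices.

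By part 2 it suffices to treat a cyclically reduced word $w$ of length $\ell\ge2$. Suppose $w\in K$. Take a factorisation with fewest factors, and take $v$ on the axis of $w$. Moves (i) and (ii) show that no arc with both ends on holes is level. By Lemma 6 the picture is connected.

Collapse its ordinary bigons and delete the outer vertex. At most $\ell$ holes were adjacent to that vertex, and all others have degree at least six. Applying the area theorem to each component gives $s\le36\ell^2$. By Euler's formula the picture has fewer than $3s$ zones. Each has at most $\max(4m,\ell)$ arcs.

Consequently $w=1$ in $G$ if and only if there is a connected picture, with a computably bounded number of arcs, in which:

* the outer boundary spells $w$;
* each hole spells a word in $x,y$ that is trivial in $H$;
* the corners of each face multiply to $1$ in $G_1$ or $G_2$.

Since $A$ and $B$ are finite, there are finitely many candidates. Each can be checked with the given algorithms. ∎

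## 6. Remarks on the hypotheses

**Conclusions that need no convention.** The embedding of $G_1$ and $G_2$, and part 3, hold for every description satisfying (A′) or (B′). Convention (C2) is arranged by renaming. Convention (C1) is used only to exclude a shorter description, to which we may pass instead.

Passing to it increases $k$ and preserves (B′). The descriptions arising in Proposition 4 are also admissible, if we take $A'$ and $B'$ to be generated by the colours at $0$ and $e$. Indeed, a colour at $e$ that does not contain $a$ or $b$ consists of the single letter $u_e=u_{-e}=u_e^{-1}$. So $A'$ and $B'$ are equal or intersect trivially.

**Example 1: (C1) is needed.** Let $G_1=\langle c\rangle\cong\mathbb Z$, $G_2=\langle u\mid u^2\rangle$, $a=b=c$, $U=u$ and $R=xyx^2y$. Conjugation by $u$ exchanges $x$ and $y$, so $(yxy^2x)^n=1$ in $G$. This element is nontrivial in $H^{\rm ab}$.

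**Example 2: (C2) is needed.** Let $G_1=\mathbb Z/6\times\mathbb Z/2$, $a=(1,0)$, $b=(1,1)$ and $c=a^2=b^2$. Let $G_2=\langle u\mid u^3\rangle$, $U=u$, $R=cucu^{-1}$ and $n=2$. Hypothesis B holds. The description is maximal, since $L$ projects onto the noncyclic group $G_1$.

The elements $c_i=u^icu^{-i}$ generate the group $\langle c_0,c_1,c_2\mid c_i^3,\ (c_ic_{i+1})^2\rangle$, which is Carmichael's presentation of $A_5$. So $G$ has 5-torsion. But $\Gamma$, $L$ and $H=\mathbb Z/6*_{\mathbb Z/3}A_4*_{\mathbb Z/3}\mathbb Z/6$ have cohomological dimension one over $\mathbb F_5$. Hence the Mayer–Vietoris sequence cannot exist.

**Example 3: part 5 can fail for infinite orders.** Choose a finitely presented group $G_1$ with soluble word problem and an element $a$ such that membership in $\langle a\rangle$ is undecidable (see [DM] and the references there). Let $G_2=\langle b\mid b^2\rangle$, let $U$ be empty, and put
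$$W=ba\,ba^2\cdots ba^{100},\qquad h=WbW^{-1},\qquad R=ah,\qquad n=2.$$
Hypothesis A and both conventions hold, and $G=G_1*_{\langle a\rangle}H$. In $H$ the involution $h$ inverts $a$. By the normal form theorem, an element $g\in G_1$ satisfies $(gh)^2=1$ exactly when $g\in\langle a\rangle$. So $G$ has insoluble word problem.

On the other hand, setting $t=W$ presents $H$ as the quotient of $\langle a,h\mid h^2,(ah)^2\rangle*\langle t\rangle$ by the relator $t^{-1}\prod_{j=1}^{100}(t^{-1}ht\,a^j)$. This relator has length 400, and its small cancellation pieces have length at most 5. It therefore satisfies $C'(1/6)$, and $H$ has soluble word problem by Dehn's algorithm over free products [LS, V.9].
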